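# A short proof of the structure theorem for the positive attractor of a discontinuous reaction–diffusion equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valero proved that the pullback attractor of $u_t-u_{xx}\in b(t)H_0(u)+\omega(t)u$ in the positive cone consists of zero, one positive nonautonomous equilibrium, and explicit connections between them. We give a short proof based on sine series and the weak maximum principle for the linear heat equation. The proof also constructs the equilibrium and the attractor, which the original proof takes from earlier work. As a by-product, we remove a regularity assumption from Valero's uniqueness theorem.

## 1. Introduction

### 1.1 Setting

Consider

$$
u_t-u_{xx}\in b(t)H_0(u)+\omega(t)u\quad(0<x<1),\qquad u(t,0)=u(t,1)=0, \tag{1}
$$

where $H_0(u)=\{\operatorname{sign}u\}$ for $u\neq0$ and $H_0(0)=[-1,1]$. Throughout, $b$ and $\omega$ are measurable and

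$$
0<b_0\le b(t)\le b_1,\qquad 0\le\omega(t)\le\omega_1<\pi^2 .
$$

These are the hypotheses of [V], except that we do not require continuity. Put $\delta=\pi^2-\omega_1$ and $H=L^2(0,1)$, with norm $\|\cdot\|$.

We use the notion of solution of [V, Definition 1]. Let $I=[s,\infty)$ or $I=\mathbb R$. A *solution* on $I$ is a continuous map $u:I\to H$, locally absolutely continuous in the interior of $I$, such that for almost every $t$ we have $u(t)\in H^2\cap H^1_0$ and

$$
u'(t)=u_{xx}(t)+\omega(t)u(t)+b(t)h(t). \tag{2}
$$

Here $h:I\to H$ is a measurable *selection*: $h(t,x)\in H_0(u(t,x))$ almost everywhere. In particular $|h|\le1$. A solution on $\mathbb R$ is a *complete trajectory*. It is *bounded* if $\sup_t\|u(t)\|<\infty$.

For $0\le f\in H$, let $U^+(t,s,f)$ be the set of values at time $t$ of non-negative solutions with $u(s)=f$. The *pullback attractor in the positive cone* is a family of compact sets $\mathcal A^+(t)$ with three properties:

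- It is invariant: $U^+(t,s,\mathcal A^+(s))=\mathcal A^+(t)$ for $s\le t$.
- It attracts every bounded set $B$ of non-negative functions: the Hausdorff semidistance from $U^+(t,s,B)$ to $\mathcal A^+(t)$ tends to $0$ as $s\to-\infty$.
- It is contained in every attracting family of closed sets.

### 1.2 Previous results

Arrieta, Rodríguez-Bernal and Valero [ARV] studied the autonomous problem. In the nonautonomous case, Caraballo, Langa and Valero [CLV] proved the existence of a pullback attractor and of a maximal bounded complete trajectory $\xi_M$, the *positive nonautonomous equilibrium*. Valero then proved the following.

> **Structure theorem** [V, Theorem 24]. Let $b,\omega$ be continuous. Every bounded non-negative complete trajectory other than $0$ and $\xi_M$ vanishes up to some time $\tau$, and afterwards is the solution of
> $$u_t-u_{xx}=b(t)+\omega(t)u,\qquad u(t,0)=u(t,1)=0,\qquad u(\tau)=0. \tag{3}$$

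His is the only proof I know of. It relies on three outside ingredients:

1. Kadlec's strong maximum principle for non-smooth supersolutions (see [V, §6.1]);
2. regularity theory for subdifferential equations, to make solutions jointly continuous;
3. the existence and uniqueness theorem for $\xi_M$ and the attractor theory of [CLV].

### 1.3 What is new

The proof below uses none of these ingredients and no result of [V]. It identifies the selection $h$, and then reads every assertion off Duhamel's formula.

Let $e_n(x)=\sqrt2\sin n\pi x$, and let $\mathbf 1$ be the constant function $1$. For $t\ge s$ and $f\in H$ put

$$
T(t,s)f=e^{\int_s^t\omega}\sum_{n\ge1}e^{-n^2\pi^2(t-s)}\langle f,e_n\rangle e_n . \tag{4}
$$

Then $\|T(t,s)\|\le e^{-\delta(t-s)}$. So for $\tau\in[-\infty,+\infty]$ we may define

$$
\gamma_\tau(t)=\int_\tau^t b(r)\,T(t,r)\mathbf 1\,dr\quad(t>\tau),\qquad \gamma_\tau(t)=0\quad(t\le\tau). \tag{5}
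$$

Thus $\gamma_{+\infty}=0$. Write $\xi=\gamma_{-\infty}$.

**Theorem.**

**(a)** *The bounded non-negative complete trajectories of (1) are exactly the functions $\gamma_\tau$, $-\infty\le\tau\le+\infty$. For $t>\tau$, $\gamma_\tau(t)$ is positive on $(0,1)$.*

**(b)** *Every bounded complete trajectory $u$, of any sign, satisfies $|u|\le\xi$. Thus $\xi$ is the maximal trajectory $\xi_M$.*

**(c)** *For $\tau\in\mathbb R$, the restriction of $\gamma_\tau$ to $[\tau,\infty)$ is the unique solution of (3). It connects $0$ to $\xi$:*
$$\|\xi(t)-\gamma_\tau(t)\|\le (b_1/\delta)\,e^{-\delta(t-\tau)}\qquad(t\ge\tau).$$

**(d)** *The pullback attractor in the positive cone exists and equals $\mathcal A^+(t)=\{\gamma_\tau(t):-\infty\le\tau\le+\infty\}$. Every non-negative solution on $[s,\infty)$ satisfies*
$$\operatorname{dist}(u(t),\mathcal A^+(t))\le e^{-\delta(t-s)}\|u(s)\|.$$

Parts (a)–(c) contain the structure theorem at full strength, including its autonomous case [V, Theorem 17]. The whole proof is in Sections 2 and 3. Section 4 gives two extensions.

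## 2. Three facts about the linear equation

**Duhamel's formula.** Suppose that $u$ satisfies (2) with some bounded $h$. Then $c_n=\langle u,e_n\rangle$ satisfies

$$
c_n'=(\omega-n^2\pi^2)c_n+b\langle h,e_n\rangle. \tag{6}
$$

Solving these scalar equations gives

$$
u(t)=T(t,s)u(s)+\int_s^t b(r)\,T(t,r)h(r)\,dr\qquad(s\le t). \tag{7}
$$

**Positivity.** By the weak maximum principle for the heat equation, $f\ge0$ implies $T(t,s)f\ge0$. Moreover,

$$
f\ge0,\quad f\ne0,\quad t>s\quad\Longrightarrow\quad T(t,s)f>0\ \text{ a.e.} \tag{8}
$$

Indeed, $|\sin n\pi z|\le e^{n\pi|z|}$ for complex $z$, so the series (4) defines an entire function of $x$. One of its sine coefficients is non-zero, so it has only finitely many zeros in $[0,1]$.

**Each $\gamma_\tau$ is a bounded non-negative complete trajectory.** Put $a_n=\langle\mathbf 1,e_n\rangle$, so that $\sum a_n^2=1$. Let $h_\tau(t)=\mathbf 1$ for $t>\tau$ and $h_\tau(t)=0$ otherwise. By (5), the coefficients $c_n$ of $\gamma_\tau$ satisfy (6) with $h=h_\tau$, and

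$$
|c_n|\le\frac{b_1|a_n|}{n^2\pi^2-\omega_1}\le\frac{b_1|a_n|}{\delta n^2}.
$$

By (6), also $|c_n'|\le C|a_n|$ with $C$ independent of $n$ and $t$. Hence $\gamma_\tau$ takes values in $H^2\cap H^1_0$, is Lipschitz in $H$, has norm at most $b_1/\delta$, and satisfies (2) with $h=h_\tau$.

Since $\mathbf 1\ge\sin\pi x$, we have $T(t,r)\mathbf 1\ge e^{-\pi^2(t-r)}\sin\pi x$. Therefore

$$
\gamma_\tau(t)\ge \frac{b_0}{\pi^2}\bigl(1-e^{-\pi^2(t-\tau)}\bigr)\sin\pi x>0\qquad(t>\tau,\ 0<x<1). \tag{9}
$$

So $h_\tau\in H_0(\gamma_\tau)$, as required.

## 3. Proof of the theorem

The only nonlinear step is to show that the source switches on at most once, and at all points of the interval simultaneously.

**Lemma.** *Let $u$ be a non-negative solution on $I$ with selection $h$. Put $\tau=\inf\{t\in I:u(t)\ne0\}$, with $\inf\emptyset=+\infty$. Then $h(t)=h_\tau(t)$ for almost every $t\in I$.*

*Proof.* We first show that $h\ge0$. Fix one of the almost all times $t$ at which $u$ is differentiable, $u(t)\in H^2\subset C^1$, and (2) holds with $h(t)\in H_0(u(t))$. Let $Z=\{x\in(0,1):u(t,x)=0\}$. Off $Z$ we have $h(t)=1$.

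Every point of $Z$ is a minimum of $u(t)$, so $u_x(t)=0$ on $Z$. The function $u_x(t)$ is absolutely continuous, and $Z$ has at most countably many isolated points. Taking difference quotients along $Z$ therefore gives $u_{xx}(t)=0$ almost everywhere on $Z$. So in $L^2(Z)$ equation (2) reads

$$
b(t)h(t)=u'(t)=\lim_{\varepsilon\downarrow0}\frac{u(t+\varepsilon)}{\varepsilon}\ge0 .
$$

Now let $t>\tau$, and choose $s<t$ with $u(s)\ne0$. Since $h\ge0$, formulas (7) and (8) give

$$
u(t)\ge T(t,s)u(s)>0\quad\text{a.e.}
$$

Hence $h(t)=\mathbf 1$ for almost every $t>\tau$. Before time $\tau$ the solution vanishes, so (2) gives $h=0$ there. ∎

**Proof of (a) and (b).** Let $u$ be a bounded complete trajectory. Since $\|T(t,s)\|\le e^{-\delta(t-s)}$, letting $s\to-\infty$ in (7) gives

$$
u(t)=\int_{-\infty}^t b(r)\,T(t,r)h(r)\,dr. \tag{10}
$$

As $-1\le h\le1$ and $T(t,r)$ preserves order, $|u|\le\xi$. If $u\ge0$, then $h=h_\tau$ by the Lemma, and (10) says that $u=\gamma_\tau$. The converse and the positivity were checked in Section 2. ∎

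**Proof of (c).** By Section 2, $\gamma_\tau$ solves (3), and by (7) it is the only solution. Applying (7) to $\xi$ gives $\xi(t)-\gamma_\tau(t)=T(t,\tau)\xi(\tau)$. The estimate follows from $\|\xi(\tau)\|\le b_1/\delta$. ∎

This proves the structure theorem. It remains to check that these trajectories form the attractor.

**Proof of (d).** By the Lemma and (7), a non-negative solution on $[s,\infty)$ with $u(s)=f$ has the form

$$
u(t)=T(t,s)f+\gamma_\tau(t),\qquad
\begin{cases}\tau=s&\text{if }f\ne0,\\ \tau\in[s,+\infty]&\text{if }f=0.\end{cases} \tag{11}
$$

Conversely, for $f\ge0$ each function (11) is a non-negative solution. Indeed, $T(\cdot,s)f\ge0$ solves (2) with $h=0$, and (9) holds. In particular, a non-zero $f\ge0$ has exactly one non-negative solution.

Let $K(t)=\{\gamma_\tau(t):-\infty\le\tau\le+\infty\}$.

- *Compactness.* By (5), the map $\tau\mapsto\gamma_\tau(t)$ is continuous on the compact space $[-\infty,+\infty]$.
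- *Attraction.* By (11), $\operatorname{dist}(u(t),K(t))\le e^{-\delta(t-s)}\|f\|$.
- *Invariance.* Each $\gamma_\tau$ is a solution, so $K(t)\subset U^+(t,s,K(s))$. Conversely, take a non-negative solution starting at $\gamma_\sigma(s)$. If $\gamma_\sigma(s)\neq0$, it equals $\gamma_\sigma$ by uniqueness. Otherwise it is some $\gamma_\tau$ by (11).
- *Minimality.* The set $B=\bigcup_sK(s)$ is bounded, and $K(t)\subset U^+(t,s,B)$ for all $s\le t$. So every attracting family of closed sets contains $K$.

Thus $K=\mathcal A^+$. ∎

## 4. Two extensions

### 4.1 Uniqueness among solutions of arbitrary sign

Assuming $b,\omega\in W^{1,2}_{\rm loc}(\mathbb R)$, Valero also proved uniqueness among *all* solutions starting at $\xi_M(s)$, or at $\gamma_\tau(s)$ for large $s$ [V, Lemmas 13 and 22, Proposition 26]. His argument uses classical regularity up to the boundary. Formula (7) gives the result for measurable coefficients and for every $s>\tau$.

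**Proposition.** *Let $f\in H$ satisfy $f\ge c\sin\pi x$ for some $c>0$. Then $T(t,s)f+\gamma_s(t)$ is the only solution of (1), of any sign, with $u(s)=f$.*

*Proof.* Put $\phi(x)=\sin\pi x$. We have $\mathbf 1=\sum_{n\text{ odd}}\frac4{n\pi}\sin n\pi x$ and $|\sin n\pi x|\le n\phi(x)$ on $[0,1]$. So for $0<t-r\le1$, comparing the sum with a Gaussian integral,

$$
T(t,r)\mathbf 1\le\frac{4e^{\omega_1}}{\pi}\sum_{n\ge1}e^{-n^2\pi^2(t-r)}\,\phi\le\frac{e^{\omega_1}}{\sqrt{t-r}}\,\phi .
$$

Let $u$ be any solution with $u(s)=f$, and let

$$
t_0=\sup\{t\ge s: h=\mathbf 1\text{ a.e. on }(s,t)\}.
$$

Suppose that $t_0<\infty$. By (7), $u(t_0)\ge c_0\phi$ with $c_0=ce^{-\pi^2(t_0-s)}>0$. Applying (7) from time $t_0$ and using $h\ge-1$, we get

$$
u(t)\ge\Bigl(c_0e^{-\pi^2(t-t_0)}-2b_1e^{\omega_1}\sqrt{t-t_0}\Bigr)\phi\qquad(t_0\le t\le t_0+1).
$$

The bracket is positive for $t$ near $t_0$. So $h=\mathbf 1$ slightly beyond $t_0$, a contradiction. Hence $h=\mathbf 1$ on $(s,\infty)$, and (7) gives the claim. ∎

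By (9), the Proposition applies to every non-zero point of $\mathcal A^+(s)$.

It also shows that $\xi$ is the only bounded complete trajectory that is positive on some half-line $(-\infty,t_1]$, with no sign assumed later. Such a trajectory equals $\xi$ up to $t_1$ by (10), and after $t_1$ by the Proposition. This question was raised in [CLV, Remark 2]. It was answered in [V, Lemma 22] for non-negative trajectories, and for general ones when $b,\omega\in W^{1,2}_{\rm loc}$.

### 4.2 Higher dimensions

The classification in (a) holds on every bounded connected open set $\Omega\subset\mathbb R^d$. Replace $n^2\pi^2$ and $e_n$ by the Dirichlet eigenvalues $\lambda_n$ and eigenfunctions, and assume $\omega_1<\lambda_1$. Replace $H^2\cap H_0^1$ by $\{v\in H^1_0:\Delta v\in L^2\}$, which is contained in $H^2_{\rm loc}$. Three points in the proof change.

1. For (8), solutions of the heat equation are real-analytic in $x$, and a non-zero real-analytic function on a connected open set vanishes only on a null set.
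2. The coefficient bound for $\gamma_\tau$ becomes $\lambda_n|c_n|\le b_1\lambda_1|a_n|/(\lambda_1-\omega_1)$. In place of (9), formulas (5) and (8) give $\gamma_\tau(t)>0$ almost everywhere for $t>\tau$.
3. In the Lemma, use the fact that the gradient of an $H^1_{\rm loc}$ function vanishes almost everywhere on its zero set [GT, Lemma 7.7]. Applied to $u(t)$ and then to its first derivatives, this gives $\Delta u(t)=0$ almost everywhere on $Z$.

## 5. Comparison and credit

The strategy of showing that a non-negative solution is a supersolution, hence positive, hence a solution of a linear equation, is Valero's. So is the one-sided difference quotient in time used in the Lemma. The vanishing of derivatives almost everywhere on a level set is classical and usually credited to Stampacchia. Bounding complete trajectories by means of an exponentially stable linear equation is a standard idea; see [RRV].

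The simplification comes from three changes.

1. **Positivity almost everywhere is enough**, because it already determines $h$. It follows from the fact that a non-zero entire function has isolated zeros. This removes the strong maximum principle and the need for joint continuity. Pointwise positivity is recovered afterwards from (9) and (11).

2. **One formula treats all trajectories.** Formula (10) gives the maximality and uniqueness of $\xi_M$ together with the classification. It replaces the separate discussion of backward continuation in [V] and the appeal to [CLV].

3. **The zero set is not decomposed.** The proof of [V, Lemma 5] treats the zero set of $u(t)$ as a countable union of closed intervals and concludes that its boundary is null. This does not follow from the regularity available at that point, since a Cantor set of positive measure is the zero set of a smooth non-negative function. The argument with isolated points is shorter and applies to every zero set, so it also closes this gap.

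The higher regularity statements of [V] and its comparison of different notions of attractor are separate from the structure theorem and are not reproved here.

## References

Statement numbers for [V] refer to the arXiv version. Results of [ARV] and [CLV] are quoted as reported in [V] and are not used in any proof above.

[ARV] J. M. Arrieta, A. Rodríguez-Bernal and J. Valero, *Dynamics of a reaction-diffusion equation with a discontinuous nonlinearity*, Internat. J. Bifur. Chaos 16 (2006), 2965–2984.

[CLV] T. Caraballo, J. A. Langa and J. Valero, *Extremal bounded complete trajectories for nonautonomous reaction–diffusion equations with discontinuous forcing term*, Rev. Mat. Complut. 33 (2020), 583–617.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[RRV] J. C. Robinson, A. Rodríguez-Bernal and A. Vidal-López, *Pullback attractors and extremal complete trajectories for non-autonomous reaction–diffusion problems*, J. Differential Equations 238 (2007), 289–337.

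[V] J. Valero, *Characterization of the attractor for nonautonomous reaction-diffusion equations with discontinuous nonlinearity*, J. Differential Equations 275 (2021), 270–308; arXiv version, May 2024.
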